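\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{cns}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{pbm}[thm]{Problem}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\OI}{\mathcal{O}_{\infty}}
\newcommand{\Aut}{\operatorname{Aut}}
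\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Net}{\operatorname{Net}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sa}{\mathrm{sa}}

\title[Locally compact groups acting on $\mathcal{Z}$]{Actions
 of Locally Compact Groups on the Jiang--Su Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every second countable locally compact group $G$
is isomorphic to a closed subgroup of the automorphism group
of the Jiang--Su algebra~$\mathcal{Z}$.
The action we construct is strictly outer on the tracial completion,
has simple reduced crossed product,
and is equivalent in equivariant E-theory
to the trivial action on~$\mathbb{C}$.
It follows that $G$ has a pointwise outer action
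on every nonzero $\mathcal{Z}$-stable C*-algebra,
in particular on every algebra covered by the classification theorem
for simple nuclear C*-algebras.
As a step in the proof, we show that $G$ has a free action
on a compact metrizable space
which commutes with a minimal uniquely ergodic homeomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S_Intro}

Every second countable locally compact group
has a pointwise outer action
on the hyperfinite factor of type~$\mathrm{II}_1$.
This goes back to Blattner~\cite{Bl},
and Vaes~\cite{Va} showed that the action can be taken strictly outer.
Blattner's method is second quantization,
which also gives faithful actions of all these groups on the CAR algebra.
The corresponding construction on the full Fock space
gives quasifree actions on~$\OI$.
These serve as model actions in the classification theorem
of Gabe and Szab\'{o}~\cite{GS},
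and tensoring with them shows that all these groups
act faithfully on all Kirchberg algebras.

Outside the purely infinite case, the role of $\OI$ is taken by
the Jiang--Su algebra~$\cZ$ of~\cite{JS}.
It is a tensor factor of every classifiable C*-algebra,
so a group acts faithfully on all classifiable C*-algebras
exactly when it acts faithfully on~$\cZ$.
For a countable discrete group one can use the Bernoulli shift
on $\cZ^{\otimes G} \cong \cZ$;
see the discussion of the existence problem for actions in~\cite{STW}.
Shifts over the coset spaces of compact open subgroups
take care of totally disconnected groups.
Flows on $\cZ$ with prescribed KMS states are constructed in~\cite{EST}.
Recently Kitamura~\cite{Ki} has obtained actions on $\cZ$
of discrete quantum groups
with a suitably faithful finite dimensional representation,
by making the original direct system of dimension drop algebras equivariant.

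For general locally compact groups,
the existence problem has to our knowledge remained open.
We know of no earlier nontrivial action of $\SL_2 (\R)$ on~$\cZ$,
or even on the $3^{\infty}$~UHF algebra.
None of the methods above applies.
A connected group cannot permute tensor factors nontrivially,
second quantization produces projections,
and $\SL_2 (\R)$ has no nontrivial direct limit action
on a system of dimension drop algebras with limit~$\cZ$
(Remark~\ref{R_NoDirLim}).

In this paper we solve the problem
for all second countable locally compact groups~$G$.
We construct an action $\alpha \colon G \to \Aut (\cZ)$
which is an isomorphism onto a closed subgroup (Theorem~\ref{T_Main}).
Its fixed point algebra is large enough
that the trace of $\cZ$ is a pointwise norm limit of maps
$a \mapsto \sum_i v_i^* a v_i$ with invariant coefficients~$v_i$.
The unital map $\CC \to \cZ$ is an equivalence in equivariant E-theory.
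The action is strictly outer on the weak closure,
its tensor product with any action is pointwise outer,
and its tensor product with any action without nontrivial invariant ideals
has simple reduced crossed product.

The proof has two parts.
First we find a free action of $G$ on a compact metrizable space~$X$
which commutes with a minimal uniquely ergodic homeomorphism
(Theorem~\ref{T_Dyn}).
The closest results we know embed residually finite groups~\cite{CP},
compact groups~\cite{GTWZ}, and arbitrary countable groups~\cite{Zu}
in centralizers of minimal systems.
We use concatenation of blocks, as in~\cite{HK},
and obtain the blocks from a version of the Lov\'{a}sz Local Lemma
which can be iterated.
Its proof adapts known techniques from distributed computing:
symmetry breaking~\cite{Li, GPS},
thinning a point set one scale at a time~\cite{KMW},
and fixing random variables one color at a time~\cite{BMU}.
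For countable groups, the use of the Local Lemma to control
ergodic averages uniformly, and the connection between distributed
algorithms and continuous constructions,
appear in Bernshteyn's papers \cite{Be1} and~\cite{Be2}.

Second, we construct a direct limit of extensions.
The ideal in each extension is $C (X)$ tensored with
a hereditary subalgebra of the Razak--Jacelon algebra~$\cW$.
It carries all the traces and has no K-theory.
The quotient is a purely infinite simple Toeplitz--Pimsner algebra,
which carries the K-theory and makes the limit simple.
Unique ergodicity provides an invariant isometry in the corona algebra,
and this makes the extension equivariant
without any amenability assumption on~$G$.
The Toeplitz--Pimsner algebras are those of Kumjian~\cite{Ku},
used to construct actions on Kirchberg algebras in \cite{Me} and~\cite{OS}.
Suzuki~\cite{Su} gets stably finite algebras from Pimsner algebras
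in another way, as crossed products by flows.
Extensions by $\cW$ are studied in~\cite{LN}.
Building blocks having a K-theoretically trivial part with a free action,
and a second part which carries the K-theory,
are used for an action of the circle on $\OI$ in Section~9 of~\cite{MP}.

Section~\ref{S_Nets} introduces a class of local constraints
on subsets of~$G$, and shows that it contains those defining colored nets.
In Section~\ref{S_Dyn} we show that the class is closed under averaging,
and construct~$X$.
Section~\ref{S_Corona} contains the construction of the invariant isometry,
and Section~\ref{S_Action} that of the action on~$\cZ$.
Outerness and crossed products are treated in Section~\ref{S_CP}.

We end the introduction with our conventions
and the main results we quote.
Actions on C*-algebras are point norm continuous,
$\Aut (A)$ has the point norm topology,
and $A^{\alpha}$ is the fixed point algebra of an action~$\alpha$.
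Tensor products are minimal, and $\N = \{ 1, 2, \ldots \}$.
If $\tau$ is a tracial state on~$A$,
we also write $\tau$ for its canonical extension to~$M (A)$.
We let $\pi_{\tau}$ be its GNS representation,
and set $d_{\tau} (a) = \lim_{n \to \infty} \tau (a^{1/n})$ for $a \geq 0$.
The number $\log^* (M)$ is the number of times one must apply $\log_2$,
starting with~$M$, to get a number which is at most~$1$.

\begin{thm}[\cite{GPS, Li}]\label{T_Color}
For every $\Delta \in \N$ there is $c \in \N$ with the following property.
Let $M \in \N$ and set $R = c (1 + \log^* (M))$.
There is a function which assigns a color in $\{ 1, \ldots, \Delta + 1 \}$
and an element of $\{ 0, 1 \}$
to each isomorphism class of rooted graphs of radius at most~$R$
and degree at most~$\Delta$, with vertex labels in $\{ 0, \ldots, M \}$,
such that the following holds.
If a finite graph of degree at most $\Delta$
has distinct labels in $\{ 0, \ldots, M \}$,
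then applying the function to the $R$-ball about each vertex
gives a proper coloring
and the characteristic function of a maximal independent set.
\end{thm}

We also apply this function to infinite graphs with arbitrary labels.
If the labels are distinct on the $(R + 1)$-ball about a vertex,
then the conditions for a proper coloring and a maximal independent set
hold at that vertex, as one sees by applying the theorem to the ball.

\begin{thm}[\cite{Pi, Ku}]\label{T_Toep}
Let $B$ be a separable nuclear unital C*-algebra
which satisfies the Universal Coefficient Theorem (UCT).
Let $\tau$ be a faithful tracial state on $B$
such that $\pi_{\tau} (B)$ contains no nonzero compact operator.
Let $\cT (B, \tau)$ be the universal unital C*-algebra
generated by a unital copy of $B$ and an element $s$
such that $s^* b s = \tau (b) 1$ for all $b \in B$.
\begin{enumerate}
\item
The algebra $\cT (B, \tau)$ is nuclear, simple, and purely infinite,
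and the inclusion of $B$ is a KK-equivalence.
\item
Suppose a second countable locally compact group $G$ acts on $B$
and preserves~$\tau$.
Extend the action to $\cT (B, \tau)$ so as to fix~$s$.
Then the inclusion is a $KK^G$-equivalence.
\end{enumerate}
\end{thm}

Here $\cT (B, \tau)$ is the Toeplitz algebra
of the correspondence $L^2 (B, \tau) \otimes B$,
with $B$ acting on the left on the first factor.
Part~(1) is in Sections 2 and~3 of~\cite{Ku}.
Part~(2) is the equivariant form of Theorem~4.4 of~\cite{Pi};
see Remark~4.10 there, and~\cite{Me}.

\begin{thm}[\cite{Ja, Rb}]\label{T_W}
The algebra $\cW$ is simple, separable, nuclear, nonunital,
and KK-equivalent to zero,
and $\cW \otimes M_{2^{\infty}} \cong \cW$.
It has a tracial state~$\tau$,
of which every densely defined lower semicontinuous trace is a multiple.
It has strict comparison:
if $a, b \in \cW_{+}$ and $d_{\tau} (a) < d_{\tau} (b)$,
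then $a$ is Cuntz subequivalent to~$b$.
\end{thm}

The last result is a special case of the classification theorem.

\begin{thm}[\cite{TWW}; also Theorem~A of~\cite{CGSTW}]\label{T_Class}
Let $A$ be a simple separable nuclear unital C*-algebra
which satisfies the UCT and has a unique tracial state.
If $(K_0 (A), [1], K_1 (A)) \cong (\Z, 1, 0)$,
then $A \otimes \cZ \cong \cZ$.
\end{thm}

\section{Local constraints and colored nets}\label{S_Nets}

In this section we consider conditions on tuples of subsets of $G$
which can be met, with very high probability,
by a local rule applied to a Poisson process.
We show that being a colored net is such a condition.

From now on, $G$ is a second countable locally compact group,
with left Haar measure~$\vol$.
We will repeatedly use the following fact.
If $S$ is a compact neighborhood of~$1$ and $V$ is any neighborhood of~$1$,
then there is $a \in \N$ such that, for all $r \in \N$,
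the set $S^r$ is covered by $a^r$ left translates of~$V$.
Indeed, $S^2 \subseteq F S$ for some finite set~$F$,
so $S^r \subseteq F^{r - 1} S$.
In particular, $\vol (S^r)$ grows at most exponentially.

Let $\cF$ be the space of closed subsets of $G$ with the Fell topology.
This topology is generated by the conditions of meeting a given open set
and of missing a given compact set.
The space $\cF$ is compact and metrizable,
and $G$ acts continuously on it by left translation.

\begin{dfn}\label{D_Constr}
Let $I$ be a finite set.
A function on $\cF^I$ is \emph{local}
if there is a compact set $K \subseteq G$
such that its value at $x = (x_i)_{i \in I}$
depends only on $(x_i \cap K)_{i \in I}$.
We call $K$ a \emph{window} for the function.
A \emph{constraint} is a closed set $Y \subseteq \cF^I$
whose characteristic function is local.
We say that $x$ \emph{satisfies $Y$ at}~$g$ if $g^{-1} x \in Y$,
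and otherwise that $x$ \emph{violates $Y$ at}~$g$.
We let $\Sol (Y)$ be the set of $x \in \cF^I$
which satisfy $Y$ at every point of~$G$.
\end{dfn}

The set $\Sol (Y)$ is compact and $G$-invariant.
The functions $x \mapsto \max_{p \in x_i} h (p)$,
for $h \in C_{\mathrm{c}} (G)_{+}$ and with $\max \varnothing = 0$,
are continuous and local, and they separate points.
So the continuous local functions are dense in $C (\cF^I)$.

\begin{dfn}\label{D_Rule}
A \emph{noise} is a sequence $\omega = (\omega_1, \omega_2, \ldots)$
of locally finite subsets of $G \times [0, \infty)$.
Let $\Omega$ be the standard Borel space of noises,
with $G$ acting by left translation in the first coordinate.
Let $\PP$ be the $G$-invariant probability measure under which
the $\omega_j$ are independent Poisson processes
whose intensity is the product of $\vol$ and Lebesgue measure.
For $V \subseteq G$, let $\omega |_V$ be obtained by
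intersecting each $\omega_j$ with $V \times [0, \infty)$.
Unions of noises are taken termwise.

Let $L \subseteq G$ be compact.
A \emph{rule of range}~$L$ is an equivariant Borel map
$\xi \colon \Omega \to \cF^I$ such that each set $\xi_i (\omega)$
is locally finite, and whether $1 \in \xi_i (\omega)$
depends only on $\omega |_L$.
\end{dfn}

For such a rule, $\xi_i (\omega) \cap V$ depends only on $\omega |_{V L}$.
By reindexing its terms, we can regard one noise
as finitely or countably many independent noises.

\begin{dfn}\label{D_Tract}
A constraint $Y$ is \emph{tractable}
if there is a compact symmetric neighborhood $S$ of~$1$
with the following property.
For every $a \in \N$ and every sufficiently large $r \in \N$,
there is a rule $\xi$ of range $S^r$ such that
\[
\PP \bigl( \mbox{$\xi (\omega)$ violates $Y$ at some point of $S$} \bigr)
 \leq \exp (- a^r).
\]
\end{dfn}

\begin{lem}\label{L_Basic}
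\begin{enumerate}
\item\label{I_Enl}
In Definition~\ref{D_Tract},
$S$ can be replaced by any larger compact symmetric set.
\item\label{I_Prod}
A finite product of tractable constraints is tractable.
\item\label{I_Nonempty}
If $Y$ is tractable then $\Sol (Y) \neq \varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
If a compact set $K$ is covered by $c$ left translates of~$S$,
then, by equivariance,
the probability of a violation in $K$ is at most $c \exp (- a^r)$.
Since $a$ is arbitrary, the factor $c$ can be absorbed.
This gives~(\ref{I_Enl}).
For~(\ref{I_Prod}), choose a common set~$S$,
apply the rules for the factors simultaneously,
and add the probabilities of violation.
The same estimate shows that for every compact set $K$
there is $x$ which satisfies $Y$ at all points of~$K$.
So (\ref{I_Nonempty}) follows from compactness of~$\cF^I$.
\end{proof}

\begin{ntn}\label{N_Metric}
By the Gleason--Yamabe Theorem~\cite{MZ},
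there are an open subgroup $G_0 \subseteq G$
and a compact normal subgroup $K_0 \subseteq G_0$
such that $G_0 / K_0$ is a connected Lie group, possibly trivial.
Fix a left invariant Riemannian metric on $G_0 / K_0$.
If $g^{-1} h \in G_0$,
let $\rho (g, h)$ be the distance from the identity to $g^{-1} h K_0$.
Otherwise set $\rho (g, h) = \infty$.
Then $\rho$ is a left invariant pseudometric.
For $t > 0$, the set $B (t) = \{ g \colon \rho (1, g) \leq t \}$
is a compact symmetric neighborhood of~$1$,
and $B (n t) = B (t)^n$ for $n \in \N$.
Set
\[
U = \bigl\{ g \in G \colon \rho (1, g) < \tfrac{1}{2} \bigr\}
\qquad \mbox{and} \qquad
D = B (4).
\]
For $t \in (0, 2]$,
the number $\vol (B (t))$ is comparable to $t^{\dim (G_0 / K_0)}$.
Comparing volumes, we get $\Delta \in \N$ such that, for $t \in (0, 1]$,
a ball of radius~$t$ contains at most $\Delta$ points
with mutual distances greater than~$t / 2$.
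\end{ntn}

\begin{dfn}\label{D_Net}
Let $O \subseteq G$ be open and relatively compact, and let $N \in \N$.
Let $\Net (O, N)$ be the set of $x \in \cF^N$ such that:
\begin{enumerate}
\item\label{I_Cov}
Some $x_i$ meets~$D$.
\item\label{I_Sep}
There is at most one pair $(i, p)$ with $p \in x_i \cap U$.
\item\label{I_Col}
For each~$i$, the set $x_i \cap O$ has at most one element.
\end{enumerate}
\end{dfn}

These conditions are closed and local, so $\Net (O, N)$ is a constraint.
We think of $x_i$ as the set of points of color~$i$.

\begin{prp}\label{P_Net}
For every relatively compact open set $O \subseteq G$
there is $N \in \N$ such that $\Net (O, N)$ is tractable.
\end{prp}

\begin{proof}
Let $S$ be a compact symmetric set containing $D \cup O \cup O^{-1} O$.
Let $\Delta' \in \N$ be such that
$S$ is covered by $\Delta'$ left translates of~$U$,
and set $N = \Delta' + 1$.
Given $r$, set $n = 2^{r^2}$.
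We define a rule.

Let $Q$ be the set of $p \in G$ such that $(p, t) \in \omega_1$
for some $t \leq n$.
Give $p$ the label $\lfloor 2^n t \rfloor$, using the least such~$t$.
We construct sets
$Q \supseteq P_n \supseteq P_{n - 1} \supseteq \cdots \supseteq P_0$
such that distinct points of $P_j$ have distance greater than~$2^{- j}$.
Let $P_n$ consist of the points of $Q$ whose label is strictly less
than that of every other point of $Q$ within distance~$2^{- n}$.
Given $P_{j + 1}$, join two of its points
if their distance is at most~$2^{- j}$.
The resulting graph has degree at most~$\Delta$.
Apply the function of Theorem~\ref{T_Color}, with $M = n 2^n$.
Let $P_j$ be the set of points which receive the value~$1$
and have no adjacent point which does.
Finally, join distinct $p, q \in P_0$ if $p^{-1} q \in O^{-1} O$.
A left translate of $U$ contains at most one point of~$P_0$,
so this graph has degree at most~$\Delta'$.
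Color it using Theorem~\ref{T_Color},
and let $\xi_i (\omega)$ be the set of points of color~$i$.

Let $R$ be the larger of the two radii provided by Theorem~\ref{T_Color}.
Then $R = O (\log^* (r))$ as $r \to \infty$.
Whether $p \in P_0$ depends only on the noise within distance
\[
2^{- n} + (R + 1) \sum_{j = 0}^{n - 1} 2^{- j} \leq 4 (R + 1)
\]
of~$p$.
So $\xi$ is a rule of range $S^{2 R + 1}$.
We take $r$ so large that $r \geq 2 R + 6$.

Consider the following three events:
the labels on $Q \cap S^r$ are distinct;
the set $Q \cap S^r$ has at most $2^n$ elements;
and $Q$ meets $g B (1)$ for every $g \in S$.
We bound the probabilities that they fail by, respectively,
counting pairs of Poisson points with the same label,
using Markov's inequality,
and covering $S$ by some number $c_0$ of balls of radius~$\frac{1}{2}$.
The sum of the bounds is at most
\[
n 2^{- n} \vol (S^r)^2 + n 2^{- n} \vol (S^r)
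 + c_0 \exp \bigl( - n \vol \bigl( B \bigl( \tfrac{1}{2} \bigr) \bigr) \bigr).
\]
Since $n = 2^{r^2}$, for every $a \in \N$
this is eventually less than $\exp (- a^r)$.

Suppose that all three events occur, and let $g \in S$.
We show that $\xi (\omega)$ satisfies $\Net (O, N)$ at~$g$.
In each of the graphs above,
the $(R + 2)$-ball about a vertex in $S^2$ is contained in~$S^r$.
So the conclusions of Theorem~\ref{T_Color} hold at that vertex
and at the adjacent ones.
This gives Condition~(\ref{I_Col}) of Definition~\ref{D_Net},
because two points of $P_0 \cap g O$ are adjacent and lie in~$S^2$.
Condition~(\ref{I_Sep}) always holds.

For Condition~(\ref{I_Cov}), start at a point of $Q \cap g B (1)$.
As long as possible,
move to a point of $Q$ with smaller label within distance~$2^{- n}$.
The first $2^n$ steps would stay in $g B (2) \subseteq S^r$
and visit distinct points, so the process stops before then.
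It stops at a point of $P_n \cap g B (2)$.
By maximality, we can then pass from $P_{j + 1}$ to $P_j$
by moving a distance at most~$2^{- j}$, for $j = n - 1, \ldots, 0$.
We arrive at a point of $P_0 \cap g B (4) = P_0 \cap g D$.
\end{proof}

\section{A uniquely ergodic homeomorphism with large
 centralizer}\label{S_Dyn}

The average of a function over many independent solutions of a constraint
is close to a constant at most points of~$G$.
We show that one can make it close to that constant at every point,
and that the new constraint is again tractable.
Iteration then gives a uniquely ergodic system.

\begin{prp}\label{P_Avg}
Let $Y \subseteq \cF^I$ be a tractable constraint,
let $f \colon \cF^I \to \R$ be continuous and local, and let $\ep > 0$.
Then there are $k \in \N$ and $c \in \R$ such that the constraint
\[
Y' = \Biggl\{ (y^1, \ldots, y^k) \in Y^k \colon
  \Biggl| \frac{1}{k} \sum_{l = 1}^k f (y^l) - c \Biggr| \leq \ep \Biggr\}
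\]
is tractable.
\end{prp}

\begin{proof}
Choose $S$ as in Definition~\ref{D_Tract} for~$Y$,
so large that it contains $D$ and is a window for both $Y$ and~$f$.
Choose an integer $a \geq 2$ such that
$S^t$ is covered by $a^t$ left translates of $U$ for all $t \in \N$.
For large $r$, set $d = a^{r + 3}$ and $k = d^2$.
There is a rule $\xi$ of range $S^r$
which violates $Y$ somewhere in $S$
with probability at most $\exp (- a^{3 r}) \leq e^{- k}$.
Let $c$ be the mean of $f \circ \xi$, and define $Y'$ accordingly.
Let $\zeta \colon \Omega \to (\cF^I)^k$
be the rule which applies $\xi$ to $k$ independent noises.
For $q \in G$, set
\[
E_q = \bigl\{ \omega \in \Omega \colon
  \mbox{$\zeta (\omega)$ violates $Y'$ at some point of $q D$} \bigr\}.
\]
This Borel set depends only on $\omega |_{q S^{r + 2}}$,
and $\theta = \PP (E_q)$ is independent of~$q$.

There is a finite set $D_0 \subseteq D$, not depending on~$r$,
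such that for every $g \in D$ there is $g_0 \in D_0$ with
$| f (g^{-1} y) - f (g_0^{-1} y) | \leq \ep / 2$ for all $y \in \cF^I$.
For each $g_0$, the random variable $f (g_0^{-1} \xi (\omega))$
is bounded by $\| f \|$ and, by equivariance, has mean~$c$.
Hoeffding's inequality therefore gives
\[
\theta \leq k e^{- k} + 2 \operatorname{card} (D_0) e^{- \delta k},
\]
in which $\delta > 0$ depends only on $\ep$ and~$\| f \|$.
Since $k = d^2$, we can fix $r$ so large that
\begin{equation}\label{Eq_LLL}
(2 d)^d \theta < 1.
\end{equation}
Now $k$, $c$, $Y'$, and $\zeta$ are fixed.
Set $L = S^{r + 3}$.
Choose a relatively compact open set $O \supseteq L$,
and choose $N$ such that $\Net (O, N)$ is tractable.

We use a colored net to assemble a noise which avoids the sets~$E_q$.
For $\eta \in \Omega$ and a Borel set $V \subseteq G$, define
\[
\theta_q (\eta, V)
 = \PP \bigl( \bigl\{ \omega \colon
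      \eta |_V \cup \omega |_{G \setminus V} \in E_q \bigr\} \bigr).
\]
Let $x = (x_1, \ldots, x_N)$ be any tuple of locally finite subsets of~$G$,
and let $\omega^1, \omega^2, \ldots$ be noises.
The \emph{neighbors} of $p \in G$ are the points of
$(x_1 \cup \cdots \cup x_N) \cap p L$.
Set $V_0 = \varnothing$, and for $t = 1, \ldots, N$ and $p \in x_t$ set
\[
V_t = (x_1 \cup \cdots \cup x_t) D
\qquad \mbox{and} \qquad
V_{t, p} = p D \setminus V_{t - 1}.
\]
Let $\eta^0$ be the empty noise.
Given $\eta^{t - 1}$ and $p \in x_t$,
let $j (t, p)$ be the least $j \in \N$ such that
\begin{equation}\label{Eq_Good}
\theta_q \bigl( \eta^{t - 1} \cup \omega^j |_{V_{t, p}}, \,
        V_{t - 1} \cup V_{t, p} \bigr)
 \leq 2 d \, \theta_q (\eta^{t - 1}, V_{t - 1})
\end{equation}
for every neighbor $q$ of~$p$.
If there is no such~$j$, take $j (t, p) = 1$.
Then set
\[
\eta^t = \eta^{t - 1} \cup \bigcup_{p \in x_t} \omega^{j (t, p)} |_{V_{t, p}}.
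\]
The map $(x, \omega^1, \omega^2, \ldots) \mapsto \zeta (\eta^N)$
is Borel and equivariant.
Each of the $N$ steps uses data only within a fixed power of~$S$.
So there is $b \in \N$ such that whether $1$ belongs to
a given component of $\zeta (\eta^N)$
depends only on the restrictions of $x, \omega^1, \omega^2, \ldots$ to~$S^b$.

We claim that if $x$ satisfies $\Net (O, N)$ at all points of $S^{2 r + 9}$,
and the $\omega^j$ are independent with distribution~$\PP$,
then almost surely $\zeta (\eta^N)$ satisfies $Y'$ at all points of~$S$.
By Definition \ref{D_Net}(\ref{I_Cov}), the set $S$ is covered by the
finitely many sets $q D$ with $q \in (x_1 \cup \cdots \cup x_N) \cap S^2$.
So it is enough to fix such a point~$q$
and show that almost surely $\eta^N \notin E_q$.

By Definition \ref{D_Net}(\ref{I_Sep}) and the choice of~$a$,
the point $q$ has at most $d$ neighbors,
each of them has only one color,
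and each of them has at most $d$ neighbors.
By Definition \ref{D_Net}(\ref{I_Col}),
the neighbors of $q$ have distinct colors.
Let $p \in x_t$ be a neighbor of~$q$.
The noise $\eta^{t - 1}$ is determined by $x$
and the restrictions $\omega^j |_{V_{t - 1}}$.
The restrictions $\omega^j |_{V_{t, p}}$ are independent of these
and of each other.
Given $\eta^{t - 1}$, and for any neighbor $q'$ of~$p$,
the left side of~(\ref{Eq_Good}) for $q'$ therefore has mean
$\theta_{q'} (\eta^{t - 1}, V_{t - 1})$.
By Markov's inequality, each $j$ satisfies all of the at most $d$
inequalities~(\ref{Eq_Good}) with probability at least~$\frac{1}{2}$.
So almost surely they hold for $j = j (t, p)$.

If $p$ is not a neighbor of~$q$, then $p D$ misses $q S^{r + 2}$.
Thus, if $q$ has no neighbor of color~$t$, then
$\theta_q (\eta^t, V_t) = \theta_q (\eta^{t - 1}, V_{t - 1})$.
Otherwise $q$ has exactly one such neighbor~$p$,
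and $\theta_q (\eta^t, V_t)$ is the left side of~(\ref{Eq_Good})
for $j = j (t, p)$.
Therefore, almost surely,
$\theta_q (\eta^N, V_N) \leq (2 d)^d \theta < 1$.
But $q S^{r + 2} \subseteq V_N$ by Definition \ref{D_Net}(\ref{I_Cov}),
so $\theta_q (\eta^N, V_N)$ would be $1$ if $\eta^N$ were in~$E_q$.
This proves the claim.

Finally, let $S' \supseteq S$ be as in Definition~\ref{D_Tract}
for $\Net (O, N)$, and let $a' \geq 2$ be an integer.
For large~$r'$, produce $x$ using a rule of range $(S')^{r' - b}$
which violates $\Net (O, N)$ somewhere in $S'$
with probability at most $\exp \bigl( - (a')^{2 (r' - b)} \bigr)$,
applied to a noise independent of $\omega^1, \omega^2, \ldots$.
Then $\zeta (\eta^N)$ is given by a rule of range $(S')^{r'}$.
By the claim and equivariance,
it violates $Y'$ somewhere in $S'$ with probability at most
$c_1 \exp \bigl( - (a')^{2 (r' - b)} \bigr)$,
for a constant $c_1$ which does not depend on~$r'$.
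This is eventually less than $\exp \bigl( - (a')^{r'} \bigr)$.
So $Y'$ is tractable.
\end{proof}

For a function $u$ on a $G$-space, we write $(g \cdot u) (z) = u (g^{-1} z)$.

\begin{thm}\label{T_Dyn}
Let $G$ be a second countable locally compact group.
Then there are a nonempty compact metrizable space~$X$,
a continuous action of $G$ on~$X$,
and a homeomorphism $\sigma \colon X \to X$, such that the following hold.
\begin{enumerate}
\item\label{I_UE}
$\sigma$ is minimal, uniquely ergodic, and commutes with the action of~$G$.
\item\label{I_Free}
The action of $G$ is free.
\item\label{I_Proper}
There are continuous functions $u_1, u_2, \ldots \colon X \to [0, 1]$
such that $\sup_j \| g \cdot u_j - u_j \|$ tends to $0$ as $g \to 1$,
and is equal to $1$ for all $g$ outside some compact set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $O_1 \subseteq O_2 \subseteq \cdots$
be relatively compact open sets whose union is~$G$.
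Choose $N_m$ such that $\Net (O_m, N_m)$ is tractable.
Set
\[
\cA = \prod_{m = 1}^{\infty} \cF^{N_m}
\qquad \mbox{and} \qquad
\cA_n = \prod_{m = 1}^{n} \cF^{N_m}.
\]
Let $\sigma$ be the shift on $\cA^{\Z}$.
It commutes with the coordinatewise action of~$G$.
Choose a dense sequence $f_1, f_2, \ldots$ in $C (\cA^{\Z}, \R)$,
in which every term occurs infinitely often,
such that $f_n (z)$ is a continuous local function
of the images of $z_{- n}, \ldots, z_n$ in~$\cA_n$.
(Insert zero terms as needed.)

We construct $\ell_n \in \N$, $c_n \in \R$,
and tractable constraints $Y_n \subseteq (\cA_n)^{\ell_n}$.
Start with $\ell_0 = 1$ and with $Y_0$ equal to the one point space~$\cA_0$.
Given $Y_{n - 1}$, choose a multiple $\ell$ of $\ell_{n - 1}$
such that $\ell > 2 n^2 (1 + \| f_n \|)$.
Let $Y$ be the set of words $w \in (\cA_n)^{\ell}$ such that
the image of $w$ in $(\cA_{n - 1})^{\ell}$
is a concatenation of words in $Y_{n - 1}$,
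and the last coordinate of each letter is in $\Net (O_n, N_n)$.
This constraint is tractable by Lemma \ref{L_Basic}(\ref{I_Prod}).
Apply Proposition~\ref{P_Avg} to it, with $\ep = 1 / n$ and
\[
f (w) = \frac{1}{\ell}
   \sum_{i = n + 1}^{\ell - n} f_n (w_{i - n}, \ldots, w_{i + n}).
\]
Set $Y_n = Y'$, $\ell_n = k \ell$, and $c_n = c$.

Let $X_n$ be the set of $z \in \cA^{\Z}$ whose image in $(\cA_n)^{\Z}$
is, after some shift, a concatenation of words in $\Sol (Y_n)$.
This set is compact and invariant under both $\sigma$ and~$G$,
and it is nonempty by Lemma \ref{L_Basic}(\ref{I_Nonempty}).
Also $X_n \subseteq X_{n - 1}$.
For $z \in X_n$, the average of $f_n (\sigma^i z)$,
as $i$ runs over the positions of one of the concatenated words,
differs from $c_n$ by at most $1 / n + 2 n \| f_n \| / \ell \leq 2 / n$.
Hence every $\sigma$-invariant probability measure $\nu$ on $X_n$ satisfies
\[
\Bigl| \int f_n \, d \nu - c_n \Bigr| \leq \frac{2}{n}.
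\]
By the choice of the sequence $(f_n)_{n \in \N}$,
the nonempty compact set $\bigcap_n X_n$
carries exactly one $\sigma$-invariant probability measure~$\mu$.
By uniqueness, $\mu$ is $G$-invariant.
Let $X$ be its support.
Every nonempty closed $\sigma$-invariant subset of $X$ carries~$\mu$,
so $\sigma$ is minimal on~$X$.
This proves~(\ref{I_UE}).

For $z \in X$, let $x^m (z) \in \Sol (\Net (O_m, N_m))$
be coordinate number $m$ of the letter~$z_0$.
Suppose $g z = z$.
Choose $m$ such that $D \cup g D \subseteq O_m$,
and then choose $i$ and $p \in x^m_i (z) \cap D$.
Both $p$ and $g p$ are in $x^m_i (z) \cap O_m$, so $g = 1$.
This proves~(\ref{I_Free}).

For~(\ref{I_Proper}), choose $h \in C_{\mathrm{c}} (G)$
with $0 \leq h \leq 1$ and $h = 1$ on~$D$.
We use the countable family of functions
$u_{m, i} (z) = \max \{ h (p) \colon p \in x^m_i (z) \}$.
They satisfy
\[
\| g \cdot u_{m, i} - u_{m, i} \| \leq \sup_{p \in G} | h (g^{-1} p) - h (p) |,
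\]
and the right side tends to $0$ as $g \to 1$.
For $g$ outside a compact set, $g \supp (h)$ misses~$D$.
Given such~$g$, choose $m$ with $D \cup g \supp (h) \subseteq O_m$,
choose any $z \in X$, and choose $i$ such that $x^m_i (z)$ meets~$D$.
Then $x^m_i (z)$ misses $g \supp (h)$.
So $u_{m, i} (z) = 1$ and $(g \cdot u_{m, i}) (z) = 0$.
\end{proof}

\section{An invariant isometry in the corona algebra}\label{S_Corona}

In this section we realize the relation $s^* b s = \tau (b) 1$
of Theorem~\ref{T_Toep} in a corona algebra,
using a $G$-invariant element~$s$.
This is the inductive step in the construction of the action.
Fix $X$ and $\sigma$ as in Theorem~\ref{T_Dyn},
and let $\mu$ be the $\sigma$-invariant probability measure.
It has full support and is $G$-invariant.

\begin{ntn}\label{N_Jn}
Choose orthogonal projections $p_1, p_2, \ldots \in M_{2^{\infty}}$
such that $p_k$ has trace~$2^{- k}$.
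Let $C$ be the hereditary subalgebra they generate.
The trace restricts to a state on~$C$,
and $\sum_k p_k = 1$ strictly in $M (C)$.
For $n \in \N$ set
\[
W_n = \cW \otimes C^{\otimes n}
\qquad \mbox{and} \qquad
J_n = C (X, W_n).
\]
By Theorem~\ref{T_W},
$W_n$ is isomorphic to a hereditary subalgebra of~$\cW$.
It is simple, nuclear, nonunital, and KK-equivalent to zero,
it has a unique tracial state~$\tau_n$, and it has strict comparison.

We identify $M (J_n)$ with the algebra
of bounded strictly continuous functions from $X$ to $M (W_n)$,
and $M (W_n)$ with the constant functions.
The group $G$ acts on $M (J_n)$, not necessarily continuously,
by $(g \cdot b) (x) = b (g^{-1} x)$.
It fixes $M (W_n)$ pointwise.
For $b \in M (J_n)$, define $\widehat{b} \in C (X)$, $\tau (b) \in \CC$,
and $b^{\circ} \in M (J_n)$ by
\[
\widehat{b} (x) = \tau_n (b (x)),
\qquad
\tau (b) = \int_X \widehat{b} \, d \mu,
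\qquad \mbox{and} \qquad
b^{\circ} = b - \tau (b) 1.
\]
Then $\tau$ is a faithful $G$-invariant tracial state on $M (J_n)$.
\end{ntn}

\begin{lem}\label{L_Exc}
Let $F \subseteq M (J_n)$ be finite and let $\ep > 0$.
Then there are $v \in W_n$ with $\| v \| = 1$, and a power $l$ of~$2$,
such that for all $b \in F$ and $x \in X$ we have
\[
\Biggl\| \frac{1}{l} \sum_{i = 1}^{l} v^* b^{\circ} (\sigma^i x) v \Biggr\|
  < \ep
\qquad \mbox{and} \qquad
\Biggl| \frac{1}{l} \sum_{i = 1}^{l} \widehat{b} (\sigma^i x) - \tau (b) \Biggr|
  < \ep.
\]
\end{lem}

\begin{proof}
Set $\delta = \frac{1}{4} \min (\ep, 1)$.
For a positive contraction $h \in W_n$ and $b \in F$, the element
$y_b = \int_X h b^{\circ} (x) h \, d \mu (x) \in W_n$ satisfies
\[
| \tau_n (y_b) | = | \tau (b^{\circ} (1 - h^2)) |
  \leq \| b^{\circ} \| \tau_n (1 - h^2).
\]
So we can choose $h$ such that $\tau_n (h^2) > \frac{3}{4}$
and $| \tau_n (y_b) | < \delta$ for all $b \in F$.

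Since $W_n$ is simple and not of type~I,
the state $\tau_n$ is a weak* limit of pure states (11.2.4 of~\cite{Di}).
By Proposition~2.3 of~\cite{AAP}, it can be excised.
Thus there is a positive element $e \in W_n$ of norm~$1$ such that
$\| e y e - \tau_n (y) e^2 \| < \delta$
for $y = h^2$ and for $y = y_b$ with $b \in F$.
Then $\| h e \|^2 > \frac{1}{2}$ and $\| e y_b e \| < 2 \delta$.
So $v = \| h e \|^{-1} h e$ satisfies
\[
\Bigl\| \int_X v^* b^{\circ} (x) v \, d \mu (x) \Bigr\| < 4 \delta \leq \ep.
\]
By unique ergodicity, the ergodic averages of a function in $C (X)$
converge uniformly to its integral.
The same then holds in $C (X, W_n) = C (X) \otimes W_n$.
Apply this to $\widehat{b}$ and $v^* b^{\circ} v$ to choose~$l$.
\end{proof}

\begin{prp}\label{P_Step}
Let $B \subseteq M (J_n)$ be a separable C*-subalgebra containing~$1$,
let $F \subseteq B_{\sa}$ be finite, and let $\ep > 0$.
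Then there are an equivariant unital homomorphism
$\ph \colon M (J_n) \to M (J_{n + 1})$ with $\tau \circ \ph = \tau$,
and a contraction $T \in M (W_{n + 1})$, such that the following hold.
\begin{enumerate}
\item\label{I_Iso}
$1 - T^* T \in W_{n + 1}$.
\item\label{I_Rel}
$T^* \ph (b) T - \tau (b) 1 \in J_{n + 1}$ for all $b \in B$.
\item\label{I_Ord}
$- \ep T^* T \leq T^* \ph (b^{\circ}) T \leq \ep T^* T$ for all $b \in F$.
\item\label{I_Tr}
$\bigl\| \widehat{\ph (b)} - \tau (b) 1 \bigr\| \leq \ep$ for all $b \in F$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose finite sets $F = F_1 \subseteq F_2 \subseteq \cdots \subseteq B_{\sa}$
whose union is dense in $B_{\sa}$.
Apply Lemma~\ref{L_Exc} to $F_k$ and $\ep / (2 k)$, getting $v_k$ and~$l_k$.
Choose matrix units $e^{(k)}_{i, j} \in p_k C p_k$,
for $i, j = 1, \ldots, l_k$, such that $\sum_i e^{(k)}_{i, i} = p_k$.
Recalling that $W_{n + 1} = W_n \otimes C$, define
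\[
\ph (b) (x)
 = \sum_{k = 1}^{\infty} \sum_{i = 1}^{l_k}
      b (\sigma^i x) \otimes e^{(k)}_{i, i}.
\]
The sum converges strictly,
and is a bounded strictly continuous function of~$x$.
The map $\ph$ is a unital homomorphism,
and it is equivariant because $\sigma$ commutes with~$G$.
We have
\[
\widehat{\ph (b)} (x)
 = \sum_{k = 1}^{\infty} \frac{1}{2^k l_k}
      \sum_{i = 1}^{l_k} \widehat{b} (\sigma^i x).
\]
This gives $\tau \circ \ph = \tau$ and~(\ref{I_Tr}).

Let $q_k$ be the projection $l_k^{-1} \sum_{i, j} e^{(k)}_{i, j}$,
and set $w_k = v_k \otimes q_k \in W_{n + 1}$.
Then $\| w_k \| = 1$.
Since $q_k e^{(k)}_{i, i} q_k = l_k^{-1} q_k$,
the choice of $v_k$ and $l_k$ gives
\begin{equation}\label{Eq_wk}
\| w_k^* \ph (b^{\circ}) w_k \| \leq \frac{\ep}{2 k}
\end{equation}
for $b \in F_k$.
Set $a_k = \bigl( w_k^* w_k - \frac{1}{2} \bigr)_{+}$, which is nonzero.

We divide the tail of an approximate identity into small pieces,
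and move piece number $k$ under~$a_k$.
Choose an approximate identity $(h_k)_{k \geq 0}$ for $W_{n + 1}$
such that $h_{k + 1} h_k = h_k$ for all~$k$.
Passing to a subsequence, we may assume that
$\tau (1 - h_{k - 1}) < d_{\tau} (a_k)$ for $k \in \N$.
Set
\[
f_k = h_{k + 2} - h_{k + 1}
\qquad \mbox{and} \qquad
f_k' = h_{k + 3} - h_k.
\]
Then $f_k' f_k = f_k$ and $f_k' h_{k - 1} = 0$.
So $d_{\tau} (f_k') \leq \tau (1 - h_{k - 1}) < d_{\tau} (a_k)$,
and $f_k'$ is Cuntz subequivalent to $a_k$ in $W_{n + 1}$.
By Proposition~2.4 of~\cite{Ro}, there is $r_k \in W_{n + 1}$ such that
$r_k^* a_k r_k = \bigl( f_k' - \frac{1}{2} \bigr)_{+}$.
Then $y_k = \sqrt{2} \, a_k^{1/2} r_k f_k^{1/2}$ satisfies $y_k^* y_k = f_k$.
Choose a continuous function $\chi \colon [0, 1] \to [0, \sqrt{2}]$
such that $\chi (\lambda) = \lambda^{- 1/2}$ for $\lambda \geq \frac{1}{2}$,
and define elements of $W_{n + 1}$ by
\[
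z_k = \chi (w_k^* w_k) y_k
\qquad \mbox{and} \qquad
t_k = w_k z_k.
\]
The element $w_k^* w_k \chi (w_k^* w_k)^2$ acts as the identity on~$a_k^{1/2}$.
Therefore
\begin{equation}\label{Eq_tk}
t_k^* t_k = f_k,
\qquad
(1 \otimes p_k) t_k = t_k,
\qquad \mbox{and} \qquad
z_k^* z_k \leq 2 f_k.
\end{equation}
The last of these relations and~(\ref{Eq_wk}) imply that, for $b \in F_k$,
\begin{equation}\label{Eq_tbt}
- \frac{\ep}{k} f_k \leq t_k^* \ph (b^{\circ}) t_k \leq \frac{\ep}{k} f_k.
\end{equation}

For $i \leq j$, set $t_{i, j} = \sum_{k = i}^{j} t_k$.
By~(\ref{Eq_tk}), we have $t_{i, j}^* t_{i, j} = h_{j + 2} - h_{i + 1}$.
So $\| t_{i, j} \| \leq 1$, and for $w \in W_{n + 1}$ we have
\[
\| t_{i, j} w \|^2 \leq \| w^* (1 - h_{i + 1}) w \|
\qquad \mbox{and} \qquad
\| w t_{i, j} \| \leq \Bigl\| w \sum_{k \geq i} 1 \otimes p_k \Bigr\|.
\]
Both bounds tend to $0$ as $i \to \infty$.
Thus $T = \sum_{k = 1}^{\infty} t_k$ converges strictly
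to a contraction in $M (W_{n + 1})$, and $T^* T = \sum_k f_k = 1 - h_2$.
This proves~(\ref{I_Iso}).

The projections $1 \otimes p_k$ commute with the range of~$\ph$, so
\[
T^* \ph (b^{\circ}) T = \sum_{k = 1}^{\infty} t_k^* \ph (b^{\circ}) t_k
\]
in the strict topology.
Now (\ref{I_Ord}) follows from~(\ref{Eq_tbt}).
If $b \in F_i$, then, again by~(\ref{Eq_tbt}),
the sum of the terms with $k \geq i$ has norm at most $\ep / i$.
So for $b \in \bigcup_i F_i$ the series converges in norm,
and its sum is in $J_{n + 1}$.
By linearity and continuity,
$T^* \ph (b^{\circ}) T \in J_{n + 1}$ for all $b \in B$.
With~(\ref{I_Iso}), this gives~(\ref{I_Rel}).
\end{proof}

The next lemma will be used together with Part~(\ref{I_Tr}).

\begin{lem}\label{L_State}
Let $B$ be a C*-algebra with $\CC 1 + J_n \subseteq B \subseteq M (J_n)$.
Let $\psi$ be a state on $B$ such that $\| \psi |_{J_n} \| = 1$
and $\psi (w b) = \psi (b w)$ for all $w \in W_n$ and $b \in B$.
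Then there is a probability measure $\nu$ on $X$ such that
$\psi (b) = \int_X \widehat{b} \, d \nu$ for all $b \in B$.
\end{lem}

\begin{proof}
For $f \in C (X)_{+}$, the map $w \mapsto \psi (f \otimes w)$
is a bounded trace on~$W_n$, hence a multiple of~$\tau_n$.
So there is a measure $\nu$ for which the formula holds on~$J_n$,
and it has total mass~$1$.
Let $(h_k)$ be an approximate identity for~$W_n$, hence also for~$J_n$.
Then $\psi (h_k) \to 1$.
So for $b \in B$ we have
\[
\psi (b) = \lim_{k \to \infty} \psi (h_k b h_k)
 = \lim_{k \to \infty} \int_X \tau_n (h_k b (x) h_k) \, d \nu (x)
 = \int_X \widehat{b} \, d \nu.
\qedhere
\]
\end{proof}

\section{An action on the Jiang--Su algebra}\label{S_Action}

We iterate Proposition~\ref{P_Step}, and show that the direct limit
is simple and has the same K-theory and traces as~$\cZ$.

\begin{cns}\label{C_Main}
Let $u = (u_j)_{j \in \N}$ be as in Theorem \ref{T_Dyn}(\ref{I_Proper}).
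Let $\cD \subseteq \ell^{\infty} (\N, C (X))$ be the C*-algebra generated by
the constant sequences and the translates of~$u$.
It is separable, commutative, and unital,
and $G$ acts on it continuously.
The formula $d \mapsto \sum_k d_k \otimes p_k$
embeds it equivariantly and unitally in $M (C (X) \otimes C)$.
Tensoring with~$\cW$, we obtain
\[
B_1 = \CC 1 + \cW \otimes \cD \subseteq M (J_1).
\]

Suppose we have a separable $G$-invariant unital subalgebra
$B_n \subseteq M (J_n)$ on which $G$ acts continuously.
Choose a finite set $F_n \subseteq (B_n)_{\sa}$,
and apply Proposition~\ref{P_Step} to $B_n$, $F_n$, and $\ep = 1 / n$,
getting $\ph_n$ and~$T_n$.
Set
\[
B_{n + 1} = C^* \bigl( \ph_n (B_n), \, T_n, \, J_{n + 1} \bigr)
  \subseteq M (J_{n + 1}).
\]
Since $T_n$ is fixed by~$G$,
this is again a separable invariant subalgebra
on which $G$ acts continuously.
The map $\ph_n$ is injective, because it preserves faithful traces.

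Let $A = \varinjlim (B_n, \ph_n)$,
and let $\gamma \colon G \to \Aut (A)$ be the direct limit action.
The traces on the algebras $B_n$ give an invariant tracial state on~$A$,
also called~$\tau$.
Regard each $B_n$ as a subalgebra of~$A$.
By a diagonal choice, we arrange that $F_1 \subseteq F_2 \subseteq \cdots$
and that $\bigcup_n F_n$ is dense in $A_{\sa}$.
\end{cns}

\begin{lem}\label{L_Quot}
For every $n \in \N$, the algebra $B_n$ is nuclear and satisfies the UCT,
and there is an equivariant exact sequence
\begin{equation}\label{Eq_Ext}
0 \longrightarrow J_{n + 1} \longrightarrow B_{n + 1}
  \stackrel{\kappa_n}{\longrightarrow} \cT (B_n, \tau) \longrightarrow 0
\end{equation}
in which $\kappa_n \circ \ph_n$ is the inclusion of $B_n$ in $\cT (B_n, \tau)$.
\end{lem}

\begin{proof}
The algebra $B_1$ is nuclear and is KK-equivalent to~$\CC$.
Assume that $B_n$ is nuclear and satisfies the UCT.
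We check the remaining hypothesis of Theorem~\ref{T_Toep}.
If $\pi_{\tau} (B_n)$ contained a nonzero compact operator,
the finite von Neumann algebra $\pi_{\tau} (B_n)''$
would have a minimal projection, hence a finite dimensional direct summand.
But $B_n$ has an infinite dimensional simple subalgebra
on which $\tau$ has norm~$1$,
namely $\cW \otimes 1$ if $n = 1$ and $W_n$ otherwise.
Its approximate identity converges strongly to $1$ in $\pi_{\tau} (B_n)''$.
So it would have a nonzero finite dimensional representation,
which is impossible.

By Proposition \ref{P_Step}(\ref{I_Rel}),
there is a surjective unital homomorphism
$\cT (B_n, \tau) \to B_{n + 1} / J_{n + 1}$
which sends $b \in B_n$ to the image of $\ph_n (b)$
and $s$ to the image of~$T_n$.
It is equivariant.
Its domain is simple,
and its range is nonzero because $J_{n + 1}$ is not unital.
So it is an isomorphism, and we get~(\ref{Eq_Ext}).
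The ideal and the quotient in~(\ref{Eq_Ext})
are nuclear and satisfy the UCT, so the same is true of $B_{n + 1}$.
\end{proof}

We write $E^G$ for equivariant E-theory of separable $G$-algebras.
We use three standard properties (see~\cite{GHT}).
A $KK^G$-equivalence is an $E^G$-equivalence.
Every equivariant extension gives six term exact sequences.
For a direct limit of a sequence in the first variable,
there is a Milnor $\varprojlim^1$ exact sequence.

\begin{lem}\label{L_K}
The algebra $A$ is nuclear and satisfies the UCT.
The unital map $\CC \to A$ is an isomorphism on K-theory,
and is an $E^G$-equivalence.
\end{lem}

\begin{proof}
The first statement follows from Lemma~\ref{L_Quot}.
The algebras $\cW \otimes \cD$ and $J_{n + 1}$ have $\cW$,
with the trivial action, as a tensor factor.
So they have zero K-theory and are $KK^G$-equivalent to zero.
Therefore the maps $\CC \to B_1$ and $\kappa_n$
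are isomorphisms on K-theory and are $E^G$-equivalences.
By Theorem~\ref{T_Toep}, so is $\kappa_n \circ \ph_n$,
and hence so is $\ph_n \colon B_n \to B_{n + 1}$.
Continuity of K-theory gives the statement about $K_* (A)$.
The Milnor sequence shows that $E^G (A, P) \to E^G (B_1, P)$
is an isomorphism for every separable $G$-algebra~$P$.
So $B_1 \to A$ is an $E^G$-equivalence.
\end{proof}

\begin{lem}\label{L_Trace}
The only tracial state on $A$ is~$\tau$.
Moreover, $\pi_{\tau} (A^{\gamma})' \cap \pi_{\tau} (A)'' = \CC 1$.
\end{lem}

\begin{proof}
Let $\psi$ be a state on $A$ whose restriction to $B_{n + 1}$
satisfies the hypotheses of Lemma~\ref{L_State} for every $n \in \N$.
That lemma and Proposition \ref{P_Step}(\ref{I_Tr})
give $| \psi (b) - \tau (b) | \leq 1 / n$ for $b \in F_n$.
Hence $\psi = \tau$.

This applies to any tracial state~$\psi$.
Indeed, the difference between $\psi |_{B_{n + 1}}$
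and the canonical extension of $\psi |_{J_{n + 1}}$
is a positive trace which vanishes on $J_{n + 1}$.
It is zero because $\cT (B_n, \tau)$ is purely infinite and simple.
So $\| \psi |_{J_{n + 1}} \| = 1$.

Now let $y \in \pi_{\tau} (A^{\gamma})' \cap \pi_{\tau} (A)''$
be positive with $\tau (y) = 1$, and set $\psi (a) = \tau (y \pi_{\tau} (a))$.
The approximate identity of $W_{n + 1}$ converges strongly to $1$
in the representation~$\pi_{\tau}$, so $\| \psi |_{J_{n + 1}} \| = 1$.
The other hypothesis holds because $W_{n + 1} \subseteq A^{\gamma}$.
So $\psi = \tau$, and $y = 1$.
\end{proof}

\begin{lem}\label{L_Dix}
For every finite set $F \subseteq A$ and every $\ep > 0$,
there are $v_1, \ldots, v_m \in A^{\gamma}$
such that $\sum_i v_i^* v_i = 1$ and
$\bigl\| \sum_i v_i^* a v_i - \tau (a) 1 \bigr\| < \ep$ for all $a \in F$.
Moreover, $A$ is simple.
\end{lem}

\begin{proof}
Let $n \in \N$.
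The element $T_n^* T_n$ is in $1 + W_{n + 1}$.
Since $W_{n + 1}$ is not unital, $T_n^* T_n W_{n + 1} \neq 0$.
So the closed ideal of $\CC 1 + W_{n + 1}$ generated by $T_n^* T_n$
contains the simple algebra $W_{n + 1}$, and therefore contains~$1$.
Thus there are $c_1, \ldots, c_m \in \CC 1 + W_{n + 1}$
such that $\sum_i c_i^* T_n^* T_n c_i = 1$.
Set $v_i = T_n c_i \in A^{\gamma}$.
Proposition \ref{P_Step}(\ref{I_Ord}) gives
\[
- \frac{1}{n} \leq \sum_{i = 1}^m v_i^* b v_i - \tau (b) 1 \leq \frac{1}{n}
\]
for $b \in F_n$.
The first statement follows, because the maps $a \mapsto \sum_i v_i^* a v_i$
are contractive and the sets $F_n$ increase to a dense subset of $A_{\sa}$.

The ideal $\{ a \in A \colon \tau (a^* a) = 0 \}$ meets each $B_n$ trivially,
so $\tau$ is faithful.
By the first statement, an ideal which contains a nonzero positive element
contains an invertible element.
So $A$ is simple.
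\end{proof}

\begin{thm}\label{T_Main}
Let $G$ be a second countable locally compact group,
and let $\tau$ be the tracial state of~$\cZ$.
Then there is an action $\alpha \colon G \to \Aut (\cZ)$
such that the following hold.
\begin{enumerate}
\item\label{I_Emb}
$\alpha$ is an isomorphism of topological groups
from $G$ onto a closed subgroup of $\Aut (\cZ)$.
\item\label{I_Dix}
For every finite set $F \subseteq \cZ$ and every $\ep > 0$,
there are $v_1, \ldots, v_m \in \cZ^{\alpha}$
such that $\sum_i v_i^* v_i = 1$ and
$\bigl\| \sum_i v_i^* a v_i - \tau (a) 1 \bigr\| < \ep$ for all $a \in F$.
\item\label{I_Irr}
$\pi_{\tau} (\cZ^{\alpha})' \cap \pi_{\tau} (\cZ)'' = \CC 1$.
\item\label{I_EG}
The unital map $\CC \to (\cZ, \alpha)$ is an $E^G$-equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{L_K}, \ref{L_Trace}, and~\ref{L_Dix},
and by Theorem~\ref{T_Class}, we have $A \otimes \cZ \cong \cZ$.
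Let $\alpha$ correspond to $\gamma \otimes \id_{\cZ}$ under this isomorphism.

The algebra $A$ contains $\cW \otimes \cD$ equivariantly.
So $\alpha$ is injective by Theorem \ref{T_Dyn}(\ref{I_Free}).
Suppose $\alpha_{g_n} \to \id$.
Then $\| g_n \cdot u - u \| \to 0$, with $u$ as in Construction~\ref{C_Main}.
By Theorem \ref{T_Dyn}(\ref{I_Proper}),
the sequence $(g_n)_{n \in \N}$ lies in a compact set.
Its cluster points are in the kernel of~$\alpha$, so $g_n \to 1$.
Thus $\alpha$ is a homeomorphism onto its range.
A locally compact subgroup of a Hausdorff topological group is closed.
This proves~(\ref{I_Emb}).

Since $\cZ$ is simple and unital with a unique tracial state,
by~\cite{HZ} the map $z \mapsto \tau (z) 1$
is a pointwise norm limit of convex combinations of inner automorphisms.
Tensor these with the maps on $A$ given by Lemma~\ref{L_Dix}.
The resulting contractive maps have the form required in~(\ref{I_Dix}),
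and converge to the trace on elementary tensors.
This proves~(\ref{I_Dix}).

The fixed point algebra contains $A^{\gamma} \otimes \cZ$,
and the weak closure of the second tensor factor is a factor.
So (\ref{I_Irr}) follows from Lemma~\ref{L_Trace}.
Finally, the unital map from $\CC$ to $\cZ$ with the trivial action
is a $KK^G$-equivalence, so (\ref{I_EG}) follows from Lemma~\ref{L_K}.
\end{proof}

\begin{cor}\label{C_Closed}
A locally compact group is isomorphic to a closed subgroup of $\Aut (\cZ)$
if and only if it is second countable.
\end{cor}

\begin{proof}
Use Theorem \ref{T_Main}(\ref{I_Emb})
and the fact that $\Aut (\cZ)$ is second countable.
\end{proof}

\begin{rmk}\label{R_NoDirLim}
In general, no such action is a direct limit of actions
on dimension drop algebras.
Suppose a connected group $G$ acts on $\cZ$
and leaves a unital dimension drop subalgebra invariant.
Then $G$ acts on its spectrum $[0, 1]$ by increasing homeomorphisms.
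They preserve the measure determined by the trace, which has full support,
so they are all the identity.
The action on the subalgebra is therefore given by continuous homomorphisms
from $G$ to the projective unitary groups of the fibers.
For $G = \SL_2 (\R)$, these are all trivial.
\end{rmk}

\section{Outerness and simplicity of crossed products}\label{S_CP}

In this section, $\alpha$ is an action as in Theorem~\ref{T_Main}.
We use the size of its fixed point algebra
to prove outerness and simplicity,
and then pass to arbitrary $\cZ$-stable C*-algebras.
The proof of the first part of the next proposition
is the standard argument that minimal actions are strictly outer;
see~\cite{Va}.

\begin{prp}\label{P_Outer}
\begin{enumerate}
\item
The extension of $\alpha$ to $M = \pi_{\tau} (\cZ)''$ is strictly outer,
that is, $M' \cap (M \rtimes G) = \CC 1$.
\item
Let $B$ be a nonzero C*-algebra, let $\beta \in \Aut (B)$,
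and let $g \in G \setminus \{ 1 \}$.
Then $\beta \otimes \alpha_g$ is not implemented
by a unitary in $M (B \otimes \cZ)$.
\end{enumerate}
\end{prp}

\begin{proof}
For~(1), realize $M \rtimes G$ in $M \mathbin{\overline{\otimes}} B (L^2 (G))$,
with $a \in M$ represented by the function $g \mapsto \alpha_g^{-1} (a)$.
An element of the relative commutant
commutes with $\cZ^{\alpha} \otimes 1$.
By Theorem \ref{T_Main}(\ref{I_Irr}), it has the form $1 \otimes y$.
Then $y$ commutes with multiplication by the functions
$g \mapsto \tau (b \alpha_g^{-1} (a))$ for $a, b \in \cZ$.
These separate the points of~$G$, so they generate $L^{\infty} (G)$.
Thus $y \in L^{\infty} (G)$.
The crossed product is fixed by the tensor product of $\alpha_g$
and conjugation by right translation by~$g$.
So $y$ is invariant under right translations, and is constant.

For~(2), suppose $\beta \otimes \alpha_g = \Ad (w)$.
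For $b \in B$, the element $y = w (b \otimes 1) \in B \otimes \cZ$
commutes with $1 \otimes \cZ^{\alpha}$.
So $y = \sum_i (1 \otimes v_i)^* y (1 \otimes v_i)$
for all $v_1, \ldots, v_m$ as in Theorem \ref{T_Main}(\ref{I_Dix}).
Passing to the limit gives $y \in B \otimes 1$.
Since $b$ is arbitrary, $w$ commutes with $1 \otimes \cZ$.
So $\alpha_g = \id$, which is a contradiction.
\end{proof}

\begin{thm}\label{T_Simple}
Let $\beta \colon G \to \Aut (B)$ be an action on a nonzero C*-algebra
whose only invariant closed ideals are $0$ and~$B$.
Then $C^*_{\mathrm{r}} (G, \, B \otimes \cZ, \, \beta \otimes \alpha)$
is simple.
\end{thm}

\begin{proof}
Call this algebra~$P$.
The subalgebra $P_0 = C^*_{\mathrm{r}} (G, B, \beta)$
contains an approximate identity for~$P$,
and we regard $\cZ$ as a subalgebra of $M (P)$.
The map $\id_B \otimes \tau$
induces a conditional expectation $\cE \colon P \to P_0$.
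In the regular representation, $\cE$ is the restriction of
the slice map by the faithful normal trace on $\pi_{\tau} (\cZ)''$.
So it is faithful.
By Theorem \ref{T_Main}(\ref{I_Dix}),
it is a pointwise norm limit of maps $y \mapsto \sum_i v_i^* y v_i$
with $v_i \in \cZ^{\alpha}$,
as one checks on $C_{\mathrm{c}} (G, B \otimes \cZ)$.
Therefore $\cE$ maps every closed ideal of $P$ into itself.

Let $I$ be a proper closed ideal of~$P$.
Then $I_0 = I \cap P_0$ is a proper ideal of~$P_0$,
and $\cE (I) = I_0$.
By faithfulness of~$\cE$, it is enough to show that $I_0 = 0$.

For a unitary $w \in \cZ$, the map $y \mapsto \cE (w^* y w)$
is a completely positive contraction on $P_0$ which preserves~$I_0$.
On $C_{\mathrm{c}} (G, B)$,
it is pointwise multiplication by $g \mapsto \tau (w^* \alpha_g (w))$.
Replacing $w$ with $w^*$ conjugates this function.
Let $(w_j)_{j \in \N}$ be dense in the unitary group of~$\cZ$, and set
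\[
\psi (g) = \frac{1}{2} + \sum_{j = 1}^{\infty} \frac{1}{2^{j + 1}}
    \operatorname{Re} \tau (w_j^* \alpha_g (w_j)).
\]
Then $\psi \colon G \to [0, 1]$ is continuous,
and $\psi (g) = 1$ exactly when $g = 1$.
Multiplication by $\psi$ extends to a completely positive contraction
on $P_0$ which preserves~$I_0$.
So it induces a positive map on $P_0 / I_0$.

Choose a nonzero nondegenerate representation of $P_0$
which vanishes on~$I_0$,
and let $(\pi, V)$ be the corresponding covariant representation.
The kernel of $\pi$ is a proper invariant ideal of~$B$,
so $\pi$ is faithful.
Let $y, f \in C_{\mathrm{c}} (G, B)$,
and let $t$ be the norm of the image of $y$ in $P_0 / I_0$.
Using the operations of~$P_0$, set
\[
z = t^2 f^* f - (y f)^* (y f) \in C_{\mathrm{c}} (G, B).
\]
Its image in $P_0 / I_0$ is positive.
The same is then true of the pointwise product $\psi^n z$ for $n \in \N$.
So for every vector $\eta$ in the space of~$\pi$,
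\[
\int_G \psi (g)^n \langle \pi (z (g)) V_g \eta, \eta \rangle \, d g \geq 0.
\]
Let $K$ be a compact neighborhood of $1$ which contains $\supp (z)$.
The probability measures on $K$ proportional to $\psi (g)^n \, d g$
converge weakly to the point mass at~$1$.
Therefore $\langle \pi (z (1)) \eta, \eta \rangle \geq 0$ for all~$\eta$,
and $z (1) \geq 0$.

The formula $\langle f_1, f_2 \rangle = (f_1^* f_2) (1)$
defines a $B$-valued inner product on $C_{\mathrm{c}} (G, B)$,
and the reduced norm of $y$
is the norm of left multiplication by $y$ on the completion.
We have shown that
$\langle y f, y f \rangle \leq t^2 \langle f, f \rangle$ for all~$f$.
So $\| y \| \leq t$.
Thus the quotient map $P_0 \to P_0 / I_0$ is isometric, and $I_0 = 0$.
\end{proof}

\begin{cor}\label{C_ZStable}
Let $G$ be a second countable locally compact group,
and let $B$ be a nonzero C*-algebra such that $B \otimes \cZ \cong B$.
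Then there is a pointwise outer action $\beta \colon G \to \Aut (B)$
such that the following hold.
\begin{enumerate}
\item
If $B$ is simple, then $C^*_{\mathrm{r}} (G, B, \beta)$ is simple.
\item
If $B$ is separable,
then $\beta$ is $E^G$-equivalent to the trivial action on~$B$.
\end{enumerate}
\end{cor}

\begin{proof}
Transfer $\id_B \otimes \alpha$ to~$B$,
and apply Proposition~\ref{P_Outer}, Theorem~\ref{T_Simple},
and Theorem \ref{T_Main}(\ref{I_EG}).
\end{proof}

We have used E-theory because we do not know
that the extensions~(\ref{Eq_Ext})
have equivariant completely positive splittings.
We also make no uniqueness claim for the action.

\begin{pbm}
Can the action in Theorem~\ref{T_Main} be chosen
so that $\CC \to \cZ$ is a $KK^G$-equivalence?
For amenable~$G$, can it be chosen to be strongly self-absorbing
in the sense of~\cite{Sz}?
\end{pbm}

\end{document}
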